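# The scalar weak gravity conjecture from the distance conjecture, without saturation or acceleration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brahma and Hossain argued that the strong scalar weak gravity conjecture (sWGC) follows from the distance conjecture and the covariant entropy bound. They assumed an accelerating background, a saturated entropy bound and a power law for the number of towers. We remove all three assumptions. For a general positive potential we prove an averaged sWGC on finite field intervals, with optimal leading term. The proof rests on an identity that writes the sWGC ratio as $(V'/V)^2$ plus squares and a total derivative. For tame potentials we find the necessary and sufficient condition for the pointwise sWGC to follow at large distance. With the standard entropy estimate, it holds in emergent string limits and when three or more dimensions decompactify. It is marginal for two dimensions and fails for one. We also derive an infinite family of constraints on higher derivatives of the potential.

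## 1 Introduction

The swampland program seeks conditions that an effective field theory must meet if it is to be completed into quantum gravity [1]. Few of these conditions have been derived from first principles, so it matters which of them are independent. Ooguri, Palti, Shiu and Vafa [2] obtained the refined de Sitter (dS) conjecture at large field distance from the distance conjecture [3] and the covariant entropy bound [4].

Brahma and Hossain [5] applied the same reasoning to the sWGC of Gonzalo and Ibáñez [6], which constrains the second, third and fourth derivatives of the potential. They took the background to be accelerating and the entropy bound to be saturated. They then chose a power law for the number of towers and plotted the region in which the sWGC holds. They left three questions open: non-accelerating backgrounds, a general number of towers, and the precise constant required.

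Later work has related scalar weak gravity bounds to the distance conjecture for exponential masses [7] and has tested variants on particular potentials [8]. The sWGC continues to be applied model by model [9]. Separately, the potential has been bounded from above without assuming saturation [10, 11, 12]. An upper bound on $V$ cannot be differentiated, however, and we know of no argument leading from it to the sWGC for a general potential.

We give such an argument and answer the three questions. Section 2 states our one physical assumption. Section 3 proves the averaged sWGC (Theorem 1) and the exact criterion for the pointwise one (Theorem 2). Section 4 turns to cosmology. Section 5 shows that averaging is unavoidable in general, solves the power-law case of [5] exactly, and derives the hierarchy of constraints anticipated there.

## 2 The Swampland conjectures

We work in four dimensions with $M_{\rm Pl}=1$, one canonical scalar $\phi$ and a potential $V>0$. The refined dS conjecture [2] requires $V$ to be steep or sufficiently tachyonic at every point. We do not assume it.

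The distance conjecture predicts towers of states that become exponentially light as $\phi\to\infty$. As in [2, 5], we write the number of species below the cutoff as

$$N(\phi)=n(\phi)\,e^{\lambda\phi},\qquad\lambda>0 .$$

The effective number of towers $n>0$ is non-decreasing. We do not require it to be continuous.

The entropy bound is applied only where there is a semiclassical horizon. Following [2], we fix a constant $\tilde c>0$ and call a point *quasi-dS* if

$$|V'|<\sqrt2\,V\qquad\text{and}\qquad V''>-\tilde c\,V .$$

At such a point the horizon radius is $R\sim V^{-1/2}$. The entropy of the towers is parametrized as $N^\gamma R^\delta$, with $\gamma>0$ and $\delta<2$, and it may not exceed $R^2$. Collecting numerical factors in a constant $A$, this reads

$$V\le E(\phi):=A\,N(\phi)^{-\beta},\qquad \beta=\frac{2\gamma}{2-\delta}. \tag{1}$$

**Assumption.** The potential is *admissible*, meaning that (1) holds at each of its quasi-dS points. Nothing is assumed at the other points.

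Define

$$c=\beta\lambda,\qquad \kappa=\min\{c,\sqrt2\},\qquad \Delta(\phi)=\ln\frac{E(\phi)}{V(\phi)} .$$

The *slack* $\Delta$ is proportional to the logarithm of the ratio of horizon entropy to tower entropy. The argument of [5] sets $\Delta=0$ identically. Since $n$ is non-decreasing,

$$E(\phi)\le E(a)\,e^{-\kappa(\phi-a)}\qquad(\phi\ge a). \tag{2}$$

The value of $c$ can be estimated. A free gas gives $\gamma=1/4$ and $\delta=3/2$, and is a lower bound on the entropy [2]. This yields $\beta=1$, for which (1) is the species bound $V\lesssim1/N$ of [10, 11, 12].

According to the emergent string conjecture [13], an infinite distance limit is either a decompactification of $p$ dimensions or a weakly coupled string limit. The known rates of the species scale [12] then give, for $\beta=1$,

$$c^2=\frac{2p}{p+2}\quad\text{(decompactification)},\qquad c^2=2\quad\text{(string)}. \tag{3}$$

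The theorems below hold for every $c>0$. We use (3) only in applications.

## 3 The sWGC from the distance conjecture

The sWGC, in its final form [6], states that

$$\chi:=2(V''')^2-V''V''''-(V'')^2\ge0 .$$

It holds automatically where $V''=0$. Elsewhere it is equivalent to $Q\ge1$, where

$$Q:=\frac{2(V''')^2-V''V''''}{(V'')^2}=\frac{(1/V'')''}{1/V''}. \tag{4}$$

A pure exponential $e^{-\sigma\phi}$ has $Q=\sigma^2$, and so passes the test exactly when $|\sigma|\ge1$ [6].

For a general potential we argue in two steps. First, $Q$ dominates $(V'/V)^2$ on average. Second, the average of $|V'/V|$ is bounded below, because a quasi-dS stretch can be shallow only while it has slack to spend, and a non-accelerating stretch is already steep.

Take an interval $[a,b]$ of length $L>0$ and a margin $\ell>0$, and let $J=[a-\ell,b+\ell]$. Let $f$ equal $1$ on $[a,b]$ and fall linearly to zero at the two ends of $J$. Then

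$$\int f^2=L+\frac{2\ell}{3},\qquad \int f'^2=\frac2\ell .$$

We write $x_+=\max\{x,0\}$.

**Theorem 1 (averaged sWGC).** *Let $V$ be positive and $C^4$ on $J$, and admissible on $[a,b]$. Either $V''$ vanishes at a point of $J$, where the sWGC then holds, or*

$$\int_J f^2Q\,d\phi\;\ge\;\frac{\big(\kappa L-\Delta_+(a)-B\big)_+^2}{L}-\frac{77}{\ell},\qquad B=\max\Big\{\frac{\kappa^2}{\tilde c},\ \kappa\ell+4\Big\}. \tag{5}$$

For analytic non-affine $V$, an inflection point only helps. Near a zero $z$ of $V''$ of order $j$ we have $Q\simeq j(j+1)/(\phi-z)^2$, so an interior zero makes the integral $+\infty$.

### A sum rule

Define

$$y_k=-\frac{V^{(k+1)}}{V^{(k)}},\qquad d_k=y_k-y_{k-1}.$$

Differentiation gives $y_k'=-y_kd_{k+1}$, and therefore

$$y_{k+1}^2=y_k^2+d_{k+1}^2-2y_k'. \tag{6}$$

From (4), $Q=y_2^2+y_2'$. Using (6) twice, we find that wherever $V'$ and $V''$ are non-zero,

$$Q=y_0^2+d_1^2+d_2^2-(3y_0+d_1-d_2)' . \tag{7}$$

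Let $g$ be a Lipschitz function vanishing at the ends of $J$. We integrate by parts and complete squares. If $V''\neq0$ on $J$, the relation $Q=y_2^2+y_2'$ gives

$$\int g^2Q=\int(gy_2-g')^2-\int g'^2 . \tag{8}$$

This is the classical ground-state representation of a Schrödinger form. If also $V'\ne0$ on $J$, then (7) gives

$$\int g^2Q=\int\Big[(gy_0+3g')^2+(gd_1+g')^2+(gd_2-g')^2\Big]-11\int g'^2 . \tag{9}$$

Equation (9) remains true if $V'$ has a zero $m$, provided $g(m)=0$. Indeed $V''(m)\neq0$, so $d_1$ and $d_2$ are $O(|\phi-m|^{-1})$, while $g=O(|\phi-m|)$. All integrands are therefore bounded, and the boundary term $g^2(3y_0+d_1-d_2)$ vanishes at $m$.

### The slope required by the entropy bound

Set

$$D(\phi)=\ln E(a)-\kappa(\phi-a)-\ln V(\phi),$$

so that $D(a)=\Delta(a)$ and $D'=y_0-\kappa$.

**Lemma.** *Let $V$ be admissible on $[a,b]$, and let $a\le x\le x'\le b$. If $V$ is convex on $[a,b]$, then*

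$$\int_x^{x'}|y_0|\ \ge\ \kappa(x'-x)+D_+(x')-D_+(x). \tag{10}$$

*If $V$ is concave, the same holds with $\kappa^2/\tilde c$ subtracted from the right side.*

*Proof.* Let $T$ be the set where $V''\le-\tilde cV$, and let $\mathbf 1_T$ be its indicator function. We claim that, almost everywhere,

$$(D_+)'\le|y_0|-\kappa+(\kappa-|y_0|)_+\mathbf 1_T . \tag{11}$$

On the set $D\ge0$ we have $(D_+)'=D'=y_0-\kappa$ almost everywhere, so (11) holds.

On the set $D<0$ the left side is zero, and (2) gives $V>E$. Such a point cannot be quasi-dS. Hence it has $|y_0|\ge\sqrt2\ge\kappa$ or lies in $T$, and in both cases the right side is non-negative.

We now integrate (11). For convex $V$ the set $T$ is empty, and (10) follows. For concave $V$, the derivative $y_0'=y_0^2-V''/V$ is non-negative everywhere and at least $\tilde c$ on $T$. Thus

$$\int_T(\kappa-|y_0|)_+\,d\phi\le\frac1{\tilde c}\int_{\mathbb R}(\kappa-|y|)_+\,dy=\frac{\kappa^2}{\tilde c}.\qquad\square$$

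In either case, the Cauchy–Schwarz inequality gives

$$\int_a^by_0^2\ \ge\ \frac1L\Big(\kappa L-\Delta_+(a)-\frac{\kappa^2}{\tilde c}\Big)_+^2 . \tag{12}$$

### Proof of Theorem 1

Assume that $V''$ has no zero on $J$. There are three cases.

*(i) $V'$ has no zero on $J$.* We take $g=f$ in (9) and keep only the first square on $[a,b]$:

$$\int f^2Q\ge\int_a^by_0^2-\frac{22}{\ell}. \tag{13}$$

Together with (12), this proves (5).

*(ii) $V''<0$.* Here $y_0'\ge y_0^2$, so $\int f^2y_0^2\le-2\int ff'y_0$. By Cauchy–Schwarz,

$$\int f^2y_0^2\le4\int f'^2=\frac8\ell .$$

Equation (8) gives $\int f^2Q\ge-2/\ell$. Hence (13) holds again, and (5) follows.

*(iii) $V''>0$ and $V'(m)=0$ for some $m\in J$.* The slope $y_0$ is a poor guide near the minimum, so there we use $y_2$ instead. For $0<r<\ell$, let $H_r=[m-r,m+r]\cap[a,b]$. We first show that

$$\int_{H_r}|y_2|+\int_{[a,b]\setminus H_r}|y_0|\ \ge\ \kappa(L-2r)-\Delta_+(a). \tag{14}$$

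If $H_r$ is empty or contains $b$, this follows by applying (10) to its complement. Otherwise $H_r=[x,m+r]$, with $x=\max\{a,m-r\}$. Put $h=\int_{H_r}|y_2|$. We claim that

$$V(x)\le e^hV(m+r). \tag{15}$$

If $x\ge m$, this is clear because $V$ increases to the right of $m$. If $x=m-t$ with $0<t\le r$, we use $y_2=-(\ln V'')'$. It gives $V''(m-s)\le e^hV''(m+s)$ for $0\le s\le t$. Integrating twice from $m$,

$$V(m-t)-V(m)\le e^h\,[V(m+t)-V(m)].$$

Since $V(m)>0$ and $V(m+t)\le V(m+r)$, this proves (15).

It follows that $D_+(m+r)\le D_+(x)+h$. Adding the inequalities (10) for $[a,x]$ and $[m+r,b]$ now gives (14).

Next define

$$\theta(\phi)=\frac\pi2\min\Big\{\frac{|\phi-m|}{\ell},1\Big\}.$$

We average (14) over $r\in(0,\ell)$ with the probability measure $d\sin^2(\pi r/2\ell)$. The mean of $r$ is $\ell/2$, and a point $\phi\in[a,b]$ belongs to $H_r$ with probability $\cos^2\theta(\phi)$. Therefore

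$$\int_a^b\big(\cos^2\theta\,|y_2|+\sin^2\theta\,|y_0|\big)\ \ge\ \kappa(L-\ell)-\Delta_+(a). \tag{16}$$

We split $f$ into $f_0=f\cos\theta$ and $f_1=f\sin\theta$, as in the IMS localization formula [14]. Then $f_0^2+f_1^2=f^2$ and $f_1(m)=0$. Moreover,

$$\int(f_0'^2+f_1'^2)=\int(f'^2+f^2\theta'^2)\le\frac{2+\pi^2/2}{\ell}<\frac7\ell .$$

Applying (8) to $f_0$ and (9) to $f_1$ gives

$$\int f^2Q\ge\int_a^b(X_0^2+X_1^2)-\frac{77}{\ell},\qquad X_0=f_0y_2-f_0',\quad X_1=f_1y_0+3f_1'.$$

On $[a,b]$ we have $f=1$, so

$$\sqrt{X_0^2+X_1^2}\ \ge\ \cos\theta\,|X_0|+\sin\theta\,|X_1|\ \ge\ \cos^2\theta\,|y_2|+\sin^2\theta\,|y_0|-4\sin\theta\cos\theta\,|\theta'| .$$

The integral of $4\sin\theta\cos\theta\,|\theta'|$ is at most $4$. By (16),

$$\int_a^b\sqrt{X_0^2+X_1^2}\ \ge\ \kappa L-\Delta_+(a)-\kappa\ell-4 .$$

One more use of Cauchy–Schwarz proves (5). $\square$

### Consequences and sharpness

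Expanding the square in (5) gives

$$\int f^2\,(Q-\kappa^2)\ \ge\ -2\kappa\big(\Delta_+(a)+B\big)-\frac{77}{\ell}-\frac23\kappa^2\ell . \tag{17}$$

The right side does not depend on $L$. For $c\ge1$, the accumulated violation of the sWGC is therefore bounded by the initial slack, however far the field travels. The long-distance average of $Q$ is at least $\kappa^2$.

**Corollary.** *Let $c>1$, and let $V$ be as in Theorem 1. If the sWGC fails throughout $J$, then*

$$L\le\frac{\Delta_+(a)+B+\ell/3+39/\ell}{\kappa-1}. \tag{18}$$

*In particular, a potential that is admissible on a half-line satisfies the sWGC at arbitrarily large $\phi$.*

*Proof.* Failure means $V''\ne0$ and $Q<1$ on $J$. Then (5) gives

$$\big(\kappa L-\Delta_+(a)-B\big)_+^2\le L\Big(L+\frac{2\ell}3+\frac{77}\ell\Big)\le\Big(L+\frac\ell3+\frac{39}\ell\Big)^2 .$$

Taking square roots proves (18). $\square$

These bounds are optimal up to their additive constants. Let $c\le\sqrt2$, let $n$ be constant, and choose $0\le\Delta_0<cL$. The potential

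$$V=E(a)\,e^{-\Delta_0}e^{-\sigma(\phi-a)},\qquad\sigma=c-\Delta_0/L,$$

is admissible on $[a,b]$ and has $Q=\sigma^2$. The two sides of (5) then differ by an amount bounded independently of $L$ and $\Delta_0$. For $c>1$, letting $\sigma$ approach $1$ from below shows that the coefficient $1/(\kappa-1)$ in (18) cannot be lowered.

For $c>\sqrt2$, the potential $e^{-\sqrt2\phi}$ has no quasi-dS points and is therefore admissible. So the value $\kappa^2=2$ cannot be raised either.

### The pointwise conjecture

A pointwise statement requires us to exclude endless oscillations. Grimm has conjectured that the couplings of effective theories of quantum gravity are *tame*, that is, definable in an o-minimal structure [15]. This idea was applied to the distance conjecture in [16]. Tame functions include all finite algebraic combinations and compositions of powers, exponentials and logarithms.

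We use two standard facts [17] about functions on a half-line that are definable in a given o-minimal expansion of the real field:

- They are closed under sums, products, quotients and differentiation.
- At large argument, each is differentiable to any given order and is constant or strictly monotonic.

A tame function therefore has a limit in $[-\infty,\infty]$ and an eventually constant sign. If its limit is finite, its derivative tends to zero, since the derivative also has a limit.

To treat all orders together, define

$$Q_k=\frac{2\big(V^{(k+1)}\big)^2-V^{(k)}V^{(k+2)}}{\big(V^{(k)}\big)^2}=y_k^2+y_k',\qquad Q_2=Q .$$

**Theorem 2.** *Consider positive tame potentials that are admissible on a half-line.*

*(a) For each of them, $\sigma=\lim_{\phi\to\infty}y_0$ exists in $[-\infty,\infty]$ and $|\sigma|\ge\kappa$. For every $k\ge0$,*

$$y_k/y_0\to1,\qquad Q_k/y_0^2\to1 .$$

*(b) All of them satisfy the sWGC at sufficiently large $\phi$ if and only if $N^\beta e^{-\phi}$ is unbounded as $\phi\to\infty$.*

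*Proof.* (a) The potential is eventually convex or concave, so (12) applies with $L\to\infty$. Since $y_0$ has a limit, $|\sigma|\ge\kappa$. Thus $1/y_0$ has a finite limit, and $(1/y_0)'\to0$. The claims follow by induction from the identities

$$\frac{y_{k+1}}{y_k}=1+\Big(\frac1{y_k}\Big)',\qquad\frac{Q_k}{y_k^2}=1-\Big(\frac1{y_k}\Big)'.$$

(b) Suppose that one such potential violates the sWGC at arbitrarily large $\phi$. By tameness, $Q<1$ on a half-line. Part (a) then gives $0<\sigma^2\le1$ and $V''/V=y_0y_1\to\sigma^2$. So all sufficiently distant points are quasi-dS, and there $V''>0$ and $V\le E$. In particular, $V$ and $V'$ tend to zero.

By (4), the positive function $u=1/V''$ satisfies $u''<u$. Hence $e^{-\phi}(u'+u)$ is decreasing, and one further integration gives $u\le Ke^{\phi}$ for some constant $K$. Integrating $V''\ge e^{-\phi}/K$ twice from infinity gives

$$E\ge V\ge e^{-\phi}/K .$$

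Therefore $N^\beta e^{-\phi}$ is bounded.

Conversely, suppose that $N^\beta e^{-\phi}$ is bounded. Then $E\ge\varepsilon e^{-\phi}$ at large $\phi$ for some $\varepsilon>0$. With $t=e^{-\phi}$, the tame potential $V=\varepsilon(t-t^2/8)$ is admissible. It has

$$\chi=\tfrac14\,\varepsilon^2t^3(3t-2),$$

which is negative at all large $\phi$. $\square$

We can now insert the rates (3). For $\beta=1$ and $n$ growing at most polynomially, the outcome is as follows.

| Limit | $\kappa^2$ | Averaged sWGC | Pointwise sWGC (tame $V$, large $\phi$) |
|---|---|---|---|
| $p=1$ | $2/3$ | not implied | not implied |
| $p=2$ | $1$ | implied | implied if and only if $n$ is unbounded |
| $p\ge3$ | $2p/(p+2)\ge6/5$ | implied | implied |
| emergent string | $2$ | implied | implied |

The first row has a simple realization. Reducing a positive five-dimensional cosmological constant on a circle gives $V\propto e^{-\sqrt{2/3}\,\phi}\propto1/N$. This potential is accelerating and scales exactly as the entropy bound, yet $Q=2/3$ everywhere. We do not claim that it arises in string theory. It shows that the implication proposed in [5] needs a condition on the towers.

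One can exclude this example by also requiring the Hubble scale to lie below the tower mass $m_{\rm tower}$, as the Higuchi bound [18] suggests for spin-two towers. The sharpened distance conjecture $m_{\rm tower}\lesssim e^{-\phi/\sqrt2}$ then gives an envelope $E\propto e^{-\sqrt2\phi}$ [19]. Our theorems apply to this envelope with $\kappa^2=2$, for every type of limit.

## 4 Cosmological consequences of the sWGC

Inequality (13) uses no swampland input. It shows that *a long violation of the sWGC requires a potential flat enough to accelerate*. Let $V>0$ and $V'\ne0$ on $J$, and suppose that the sWGC fails throughout $J$. The slow-roll parameter $\epsilon_V=y_0^2/2$ then obeys

$$\frac1L\int_a^b\epsilon_V\,d\phi\ \le\ \frac12+\frac{\ell/3+11/\ell}{L}.$$

For $\ell=3$ and $L=10$ the right side is less than $1$. Hence every interval of $16$ Planck units on which $|V'|\ge\sqrt2V$ contains a point where the sWGC holds. The non-accelerating regime, left open in [5], needs no entropy argument at all.

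For inflation, (18) bounds the length of an sWGC-violating plateau by its initial slack. The Starobinsky potential is an example of such a plateau, with $Q\to2/3$ at large field. The bound is weak in practice. For $V\sim10^{-10}$ and few light species the slack is about $23$, so (18) permits far more than the observationally relevant field range.

For a tame admissible runaway, Theorem 2(a) gives $Q\to\sigma^2$, so the sWGC forces $\sigma\ge1$. The scalar-dominated solution for an exponential of slope $\sigma<\sqrt6$ has $w=\sigma^2/3-1$. Asymptotic acceleration of this kind is therefore compatible with the sWGC only for $-2/3\le w<-1/3$.

## 5 Discussion

Our results are conditional on admissibility, which is the content of the conjectures used in [2, 5] with saturation removed. They concern positive potentials of a single field. With several fields, they apply along any geodesic on which the restricted potential is admissible, with derivatives replaced by covariant derivatives along it. We have not optimized the additive constants. The distance beyond which Theorem 2 takes effect depends on the potential, so we make no claim that the sWGC holds throughout field space.

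### 5.1 Dependence on the number of towers

In [5], violations were associated with concavity or inflection points of $n(\phi)$. In fact, convexity of $n$ does not prevent them, even when the bound is saturated and the background accelerates. Take $c<\sigma<\sqrt2$ and

$$V=e^{-\sigma\phi}\big(1+\omega^{-3}\sin\omega\phi\big),$$

and define $n$ by $V=E$. As $\omega\to\infty$, uniformly in $\phi$,

$$y_0\to\sigma,\qquad \frac{V''}{V}\to\sigma^2,\qquad(\ln n)'\to\frac{\sigma-c}{\beta},\qquad(\ln n)''\to0 .$$

For large $\omega$, every point is therefore quasi-dS, and $n$ is increasing and convex. On the other hand, $V'''/V=O(1)$ and $V''''/V=\omega\sin\omega\phi+O(1)$, so

$$Q=-\frac{\omega}{\sigma^2}\sin\omega\phi+O(1).$$

The sWGC fails on nearly half of field space, even when $c>1$. Thus the average in Theorem 1 cannot be removed without a hypothesis such as tameness.

The power law $n\propto\phi^\alpha$ of [5] can be solved at all field values. Saturation gives $V\propto\phi^{-s}e^{-c\phi}$ with $s=\alpha\beta$. Put $x=c\phi$. Then

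$$V^{(j)}=\Big(-\frac cx\Big)^jP_j\,V,\qquad P_j=\sum_{i=0}^j\binom ji(s)_i\,x^{j-i},$$

where $(s)_i$ is the rising factorial. Expanding $2P_3^2-P_2P_4-x^2P_2^2$ gives

$$Q=c^2\Big[1+\frac{s\,\Pi(x)}{x^2P_2^2}\Big],$$

with

$$\begin{aligned}\Pi(x)={}&2x^5+3(3s+1)x^4+16s(s+1)x^3+2(s+1)(7s^2+7s-3)x^2\\&+2s(s+1)(s+2)(3s+1)x+s(s+1)^3(s+2).\end{aligned}$$

All coefficients are positive for $s\ge1/3$, a range that includes $\alpha,\beta\ge1$. Hence $Q>c^2$ everywhere, and $Q\to c^2$ at infinity. For this family, *the sWGC holds at all $\phi>0$ if and only if $c\ge1$*. This is the lower bound on $c$ sought in [5].

### 5.2 Further constraints on the potential

It was suggested in [5] that the distance conjecture might constrain infinitely many derivatives of $V$. Andriot and Roupec [20] had discussed the second derivative, assuming saturation. Theorem 2(a) supplies all orders asymptotically, and the sum rule supplies them on finite intervals.

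Set $d_0=y_0$ and $b_i=2(k-i)-1$. Iterating (6) gives

$$Q_k=\sum_{i=0}^k\big(d_i^2-b_i\,d_i'\big),\qquad\sum_{i=0}^kb_i^2=1+\frac{k(4k^2-1)}3 .$$

Let $k\ge2$. Suppose that $V$ is positive and $C^{k+2}$ on $J$, that it is admissible on $[a,b]$, and that none of $V',\dots,V^{(k)}$ vanishes on $J$. Integration by parts gives

$$\int f^2Q_k=\sum_{i=0}^k\int\big[(fd_i+b_if')^2-b_i^2f'^2\big].$$

Keeping the $i=0$ square on $[a,b]$ and using (12), we obtain

$$\int f^2Q_k\ \ge\ \frac1L\Big(\kappa L-\Delta_+(a)-\frac{\kappa^2}{\tilde c}\Big)_+^2-\frac2\ell\Big(1+\frac{k(4k^2-1)}3\Big).$$

The sWGC is the $k=2$ member of this family. Every member has the same optimal long-distance constant $\kappa^2$.

Additional structure can make the bound pointwise at all distances. Let $V=\sum_jA_je^{-k_j\phi}$, with $A_j>0$ and $c\le k_j\le3c$. Averaging with weights proportional to $A_jk_j^2e^{-k_j\phi}$ gives $Q=2\langle k\rangle^2-\langle k^2\rangle$. Since $\langle(k-c)(k-3c)\rangle\le0$,

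$$Q\ge c^2+2\big(\langle k\rangle-c\big)^2 .$$

This case covers the volume modulus of an unwarped $p$-dimensional compactification with positive classical sources and the other fields held fixed. With $c^2=2p/(p+2)$, the standard rates [21] are:

- $c$ for a higher-dimensional cosmological constant;
- $c(1+2/p)$ for negative internal curvature;
- $c(1+2q/p)$ for an internal $q$-form flux, with $q\le p$;
- $c(2-j/p)$ for a spacetime-filling brane wrapping a $j$-cycle.

All of them lie in $[c,3c]$. Such potentials therefore satisfy the sWGC at every radius when $p\ge2$, including the marginal case $p=2$ of Section 3.
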